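# Global Performance Analysis of Sparse Bayesian Learning for Joint Support Recovery

Claude

*Autonomous unpublished manuscript*

**Abstract.** The optimal rule for recovering the common support of jointly sparse Gaussian signals searches over all supports. In practice it is replaced by local minimization of a nonconvex likelihood, a method known as sparse Bayesian learning or covariance-based activity detection. We analyze all stationary points of this likelihood for an $M\times N$ Gaussian matrix, $K$ sources and $T$ samples, allowing $K$ of order $M^2/\log(N/K)$. Once $T$ exceeds a constant multiple of $M$, every stationary point obeys an explicit error bound. This yields the scaling law conjectured by Fengler, Haghighatshoar, Jung and Caire. With an increased noise parameter and $K$ up to order $M^2/\log N$, the likelihood has exactly one stationary point, and its support is exactly the true support. The sample size needed for this is, up to a constant factor, $M$ plus the information theoretic minimum. The term $M$ cannot be removed in general, because with fewer samples there can be local minima that miss every source. Up to a fixed fraction of $M$ sources may be arbitrarily strong.

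**Index Terms:** Activity detection, jointly sparse signals, nonconvex likelihood, sparse Bayesian learning, support recovery.

## I. Introduction

Joint support recovery is the task of finding the set $S$ of $K$ nonzero coordinates shared by vectors $x(t)\in\mathbb F^N$, where $\mathbb F=\mathbb R$ or $\mathbb C$, from the noisy projections
$$y(t)=Ax(t)+w(t)\in\mathbb F^M,\qquad t=1,\dots,T. \tag{1}$$
In array processing, $M$ counts sensors and $T$ counts snapshots. In massive random access, $M$ is the pilot length and $T$ is the number of antennas.

Tang and Nehorai [1] modeled the signals as Gaussian, which turns support recovery into a test among $\binom NK$ covariance matrices. They bounded the error probability of the optimal test when $M\ge 2K$, and noted that this test is computationally inefficient. Later work showed that uncorrelated sources remain identifiable for $K$ of order $M^2$ [5], [6].

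The standard practical method keeps the likelihood of [1] but lets the source powers vary continuously. With $\hat\Sigma=T^{-1}\sum_t y(t)y(t)^\dagger$ and a noise parameter $\lambda>0$, one minimizes
$$f(\gamma)=\log\det\Sigma(\gamma)+\operatorname{tr}\big(\Sigma(\gamma)^{-1}\hat\Sigma\big),\qquad \Sigma(\gamma)=\lambda I+\sum_{j=1}^N\gamma_ja_ja_j^\dagger, \tag{2}$$
over $\gamma\ge0$, where the $a_j$ are the columns of $A$. This is multiple sparse Bayesian learning [2], [3], and it is also the relaxed maximum likelihood detector of [4]. The function $f$ is not convex, so local algorithms can only be expected to find stationary points.

Existing recovery guarantees concern other estimators or global minimizers. Fengler *et al.* [4] proved that $K=O(M^2/\log^2(N/K))$ sources can be detected by nonnegative least squares when $K/T\to0$. They proved a similar result for a combinatorial likelihood search. They conjectured that coordinate descent on (2) obeys the same law, and left open when its output is the global minimizer. Khanna and Murthy [7] treated global minimizers whose nonzero entries lie in a prescribed interval. Chen *et al.* [8] studied the limit $T\to\infty$. Zarucha *et al.* [9] proved robustness of the global minimizer and stationarity of the cluster points of coordinate descent.

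Less is known about the other stationary points. Local minima occur with one noiseless sample [10]. The cost is convex where $\Sigma(\gamma)\prec2\hat\Sigma$ [11], but this does not exclude stationary points elsewhere. A benign landscape is known for a Toeplitz model with infinitely many samples [12]. Selected stationary branches of the single-sample problem have been described under regularity assumptions [13].

We prove three results. They are stated here for unit powers, noise variance $\sigma^2$, $K+\sigma^2\ge2M$, $N\ge 2(K+M)$ and $M\ge C\log^2N$.

1. Let $\lambda=\sigma^2$, $K\log(eN/K)\le cM^2$ and $T\ge CM$. Then every stationary point obeys an error bound that gives the conjectured law. The stationary point is unique if also $K\log N\le cM^2$ and $T\ge C(K/M)^2\log^3N$ (Theorem 1).
2. Let $\lambda=\sigma^2+c(K+M)$, $K\log N\le cM^2$ and
$$T\ge C\Big[M+\Big(\frac{K+\sigma^2}{M}\Big)^2\log N\Big]. \tag{3}$$
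Then $f$ has exactly one stationary point, and its support equals $S$ (Theorem 2). Greedy coordinate descent finds $S$ in polynomially many steps.
3. The condition $T\ge CM$ cannot be dropped from Theorems 1 and 2 (Theorem 3).

The second term of (3) is necessary for every decision rule. It has the order found in [14] for a model with a fresh matrix in each sample.

The main new tool is Proposition 1, which compares an arbitrary stationary point with a reference point and needs no prior bound on either. We also use several known ideas: the primal-dual witness method for nonconvex problems [15], leave-one-out perturbation [16], the regularizing effect of nonnegativity [17], Maurey's random approximation [18], and the centering of Khatri–Rao products [4], [19].

Section II sets up the model, and Section III proves the comparison inequality. Sections IV and V treat the two choices of $\lambda$. Section VI gives necessary conditions, and Section VII concludes.

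## II. Notations, Models, and Preliminaries

### A. Notations

Put $\kappa=1/2$ in the real case and $\kappa=1$ in the complex case. The matrix $A_J$ consists of the columns indexed by $J$. For a real vector $h$, the vector $h_J$ agrees with $h$ on $J$ and vanishes elsewhere, $h_-$ is its negative part, and $h_k^\downarrow$ is its $k$th largest absolute entry.

For a matrix $X$, we write $\mathrm{sv}_k(X)$ for the $k$th largest singular value and $\|X\|_{(r)}$ for the sum of the $r$ largest. The operator, Frobenius and nuclear norms are $\|X\|$, $\|X\|_F$ and $\|X\|_1$. For Hermitian matrices, $\langle X,X'\rangle=\operatorname{tr}XX'$.

Positive constants $c,C$ depend only on the parameter $\alpha$ below. In hypotheses, $c$ is sufficiently small and $C$ sufficiently large. A quantity is *small*, written $\epsilon$, if the choice of constants in the hypotheses makes it less than any prescribed constant.

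An event is *typical* if it fails with probability at most $N^{-10}$. Each proof intersects $O(N^2)$ typical events. We use standard Gaussian estimates [21] freely. In particular, for a standard Gaussian vector $a$ and a fixed matrix $R$, typically
$$|a^\dagger Ra-\operatorname{tr}R|\le C\big(\|R\|_F\sqrt{\log N}+\|R\|\log N\big),\qquad \|Ra\|\le C\big(\|R\|_F+\|R\|\sqrt{\log N}\big). \tag{4}$$

### B. Models

The entries of $A$ are $\mathbb F\mathcal N(0,1)$, the noise entries are $\mathbb F\mathcal N(0,\sigma^2)$ with $\sigma>0$, and $x_j(t)\sim\mathbb F\mathcal N(0,p_j)$. All these variables are independent. The power vector $p$ is fixed, with nonempty support $S$ and least nonzero entry $p_{\min}$. The true covariance is $\Sigma_*=\sigma^2I+\sum_jp_ja_ja_j^\dagger$. Put $\bar K=K+M$.

Through Section V we make two assumptions.

**(A1)** For a fixed $\alpha\in(0,1)$ there is a set $L\subseteq S$ with $|L|\le\alpha M$ such that
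$$p_j\le\alpha\nu\quad(j\notin L),\qquad\text{where }\ \nu=\frac1M\Big(\sigma^2+\sum_{j\notin L}p_j\Big).$$

**(A2)** $\bar K\le N$, $\ M\ge C\log^2N$, $\ \bar K\log(eN/\bar K)\le cM^2$, and $T\ge CM$.

The sources in $L$ may be arbitrarily strong, and they do not contribute to the interference level $\nu$. The set $L$ is used only in the analysis. For the unit powers of [1], take $L=S$ when $K\le\alpha M$, and $L=\emptyset$ when $K+\sigma^2\ge M/\alpha$.

Put $\nu_j=\nu+p_j$ for $j\in L$, and $\nu_j=\nu$ otherwise. Deleting one source changes $\nu$ by a factor in $[1-1/M,1]$. Our lemmas therefore apply to such a reduced model with the original $\nu$, after a change of constants.

### C. Preliminaries for the Likelihood

Let $s_j=a_j^\dagger\Sigma(\gamma)^{-1}a_j$ and $q_j=a_j^\dagger\Sigma(\gamma)^{-1}\hat\Sigma\Sigma(\gamma)^{-1}a_j$, so that $\partial_jf=s_j-q_j$. A point $\gamma\ge0$ is *stationary* if $\partial_jf\ge0$ and $\gamma_j\partial_jf=0$ for all $j$. This holds exactly when the nonnegative residual
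$$\zeta(\gamma)=\max_j\max\{q_j/s_j-1,\ \gamma_j(s_j-q_j)\}$$
vanishes. Since $f$ is coercive, it has a global minimizer, which is stationary.

Call a matrix $F$ *admissible* if $\frac12I\preceq F\Sigma_*F^\dagger\preceq2I$. For such $F$ define
$$v_j=\sqrt{\nu_j}\,Fa_j,\qquad V=[v_1,\dots,v_N],\qquad \mathcal A(h)=\sum_jh_jv_jv_j^\dagger,\qquad \Omega=M\nu FF^\dagger .$$

Suppose that $F$ is a function of $A$ with $F\Sigma_*F^\dagger=I$. Then $E=F\hat\Sigma F^\dagger-I$ is a centered Wishart matrix independent of $A$. For any given $R\succeq0$ independent of $E$, typically
$$\|E\|\le C\sqrt{\frac MT},\qquad \frac{cM}{\sqrt T}\le\|E\|_F\le\frac{CM}{\sqrt T},\qquad |\langle E,R\rangle|\le C\sqrt{\frac{\log N}{T}}\operatorname{tr}R. \tag{5}$$

Write $\lambda=\sigma^2+\tau M\nu$ and $\delta_j=(\gamma_j-p_j)/\nu_j$. Then $F\Sigma(\gamma)F^\dagger=I+\Delta$ with $\Delta=\mathcal A(\delta)+\tau\Omega$. Up to an additive constant,
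$$f=\log\det(I+\Delta)+\operatorname{tr}\big[(I+\Delta)^{-1}(I+E)\big]. \tag{6}$$
The gradient in $\Delta$ is $Q(\Delta)=B(\Delta-E)B$, where $B=(I+\Delta)^{-1}$. Thus $\nu_j\partial_jf=v_j^\dagger Q(\Delta)v_j$.

The derivative of $Q$ in direction $X$ is $BXB-BXQ-QXB$. Hence, whenever $\|E\|,\|\Delta\|,\|\Delta'\|\le c$,
$$\|Q(\Delta)-Q(\Delta')-(\Delta-\Delta')\|_F\le\tfrac12\|\Delta-\Delta'\|_F. \tag{7}$$
This is the local convexity studied in [11]. The work below is needed to control stationary points outside this region.

## III. A Comparison Inequality for Stationary Points

### A. Structure of a Gaussian Measurement Matrix

Let the columns of $U$ be an orthonormal basis of the orthogonal complement of the range of $A_L$. This space has dimension $m=M-|L|\ge(1-\alpha)M$. Put $b_j=U^\dagger a_j/\sqrt M$ and $\mathcal B(h)=\sum_jh_jb_jb_j^\dagger$.

With $\omega_k=\max\{1,\log(e\bar K/k)\}$, define
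$$\|h\|_*=\sum_k\omega_k\,(h_{L^c})_k^\downarrow+\sum_{k\le|L|}\log(eM/k)\,(h_L)_k^\downarrow .$$
Then $\|h\|_1\le\|h\|_*\le C\|h\|_1\log N$.

**Lemma 1.** *Typically, the following hold for all admissible $F$ simultaneously.*

1. *We have $\|F\|^2\le C/(M\nu)$, $\ cI\preceq V_L^\dagger V_L\preceq CI$ and $\|V_S\|^2\le C\bar K/M$. Every $\|v_j\|$, and every $\|b_j\|$ with $j\notin L$, lies in $[c,C]$.*
2. *There is a matrix $\Phi$ with $\|\Phi\|\le C$, $\ \Phi v_j=b_j$ for all $j$, and $\Phi\Omega\Phi^\dagger=I$.*
3. *For all $h\in\mathbb R^N$ and $1\le r\le M$,*
$$\|\mathcal A(h)\|_{(r)}\le Cr\|h\|_\infty+\frac CM\big(r\|h\|_1+\|h\|_*+\|h_{S^c}\|_1\log N\big). \tag{8}$$

**Proof:** See Appendix A.

The next lemma says that $\mathcal B(h)$ controls $h$ even after an arbitrary low-rank change. Put
$$\chi_k=\frac1k\sqrt{\frac{\log N}{M}}+\frac1M\sqrt{\frac{\log(eN/\bar K)}{k}} .$$
By (A2),
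$$\sum_{k\le\bar K}\omega_k\chi_k\le C\log^2M\sqrt{\frac{\log N}{M}}+\frac CM\sqrt{\bar K\log(eN/\bar K)}\le\epsilon. \tag{9}$$

**Lemma 2.** *Typically, the following hold.*

1. *For every $J\subseteq L^c$, at least $c\min(|J|,M)$ singular values of $[b_j]_{j\in J}$ exceed $c$.*
2. *For every real $h$ supported on $L^c$, every $k\le\bar K$, and every $X$ of rank at most $c\min(k,M)$,*
$$h_k^\downarrow\le \frac C{\sqrt k}\|\mathcal B(h)-X\|_F+C\chi_k\|h\|_1 .$$

**Proof:** See Appendix B.

### B. The Comparison Inequality

We measure distance through the matrix $H$ whose eigenvalues govern the Chernoff bound in [1].

**Proposition 1.** *Assume the conclusions of Lemmas 1 and 2. Let $\gamma,\bar\gamma\ge0$ satisfy $\gamma_j\ge\bar\gamma_j$ for $j\notin S$, and let $\zeta=\zeta(\gamma)\le1/N$. Suppose that $F=\Sigma(\bar\gamma)^{-1/2}$ is admissible and that $\bar E=F\hat\Sigma F-I$ has $\|\bar E\|\le c$. For a suitable constant $C_0\ge1$, put*
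$$H=\Sigma(\bar\gamma)^{1/2}\Sigma(\gamma)^{-1}\Sigma(\bar\gamma)^{1/2},\qquad d=\|H-I\|_F,$$
$$h_j=\min\{(\gamma_j-\bar\gamma_j)/\nu_j,\ C_0\},\qquad g_j=\nu_j\partial_jf(\bar\gamma).$$
*Then*
$$\|h\|_*\le C\sqrt{\bar K}\,d, \tag{10}$$
$$\frac{d^2}4+\sum_jg_jh_j\le C\|\bar E\|\frac{\log N}{M}\|h_{S^c}\|_1+3N\zeta. \tag{11}$$
*If $h$ has $k\le cM$ nonzero entries, then also $\|h\|_1\le C\sqrt k\,d$.*

**Proof:** Put $\delta_j=(\gamma_j-\bar\gamma_j)/\nu_j$ and $\Delta=\mathcal A(\delta)$. Then $H=(I+\Delta)^{-1}$ and $g_j=-v_j^\dagger\bar Ev_j$.

*Step 1: the stationarity inequality.* Since $H\Delta=I-H$,
$$\nabla f(\gamma)\cdot(\gamma-\bar\gamma)=d^2-\langle\bar E,H\Delta H\rangle .$$
By the definition of $\zeta$, the left side is at most
$$\zeta\Big(N+\sum_j\bar\gamma_js_j\Big)\le\zeta(N+\operatorname{tr}H)\le\zeta(3N+d^2).$$

Let $\Delta_0$ be the spectral part of $\Delta$ with eigenvalues in $[-\frac12,\frac12]$. An eigenvalue $x>-1$ of $\Delta$ contributes $x^2/(1+x)^2$ to $d^2$, and
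$$\Big|\frac{x}{(1+x)^2}-x\,\mathbf 1_{|x|\le1/2}\Big|\le\frac{3x^2}{(1+x)^2}.$$
It follows that $\|H\Delta H-\Delta_0\|_1\le3d^2$, $\ \|\Delta_0\|_F\le2d$ and $\operatorname{rank}(\Delta-\Delta_0)\le9d^2$. Therefore
$$d^2/2\le\langle\bar E,\Delta_0\rangle+3N\zeta. \tag{12}$$
The right side is at most $2\|\bar E\|\sqrt M\,d+3$. Thus $d^2\le\epsilon M$.

*Step 2: few coordinates are clipped.* We have $\sum_j(\bar\gamma_j/\nu_j)v_jv_j^\dagger\preceq I$ and $\|v_j\|\ge c$. Hence
$$\|h\|_\infty\le C,\qquad\|h_-\|_1\le CM. \tag{13}$$

Let $J=\{j:\delta_j>C_0\}$, so that $I+\Delta\succeq C_0V_JV_J^\dagger$. By Lemma 1 and part 1 of Lemma 2, at least $c\min(|J|,M)$ singular values of $V_J$ exceed $c$. For large $C_0$, that many eigenvalues of $\Delta$ exceed 1. There are at most $9d^2\le\epsilon M$ such eigenvalues, so $|J|\le Cd^2$. Consequently
$$\mathcal A(h)=\Delta_0+X,\qquad r:=\operatorname{rank}X\le Cd^2 .$$
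If $r\ge1$, then $\|X\|_1\le r/2+\|\mathcal A(h)\|_{(r)}$, and (8) gives
$$\|X\|_1\le Cr+\frac CM\big(r\|h\|_1+\|h\|_*+\|h_{S^c}\|_1\log N\big). \tag{14}$$
In all cases, $\|\mathcal A(h)\|_1\le C\sqrt M\,d+\epsilon\|h\|_1$.

*Step 3: the $\ell_1$ norm.* Write $h'=h_{L^c}$. Taking the trace of $\mathcal B(h')=\Phi\mathcal A(h)\Phi^\dagger$ gives
$$\|h'\|_1\le C\|h'_-\|_1+C\|\mathcal A(h)\|_1 .$$
The lower bound on $V_L^\dagger V_L$ gives
$$\|h_L\|_1\le C\|\mathcal A(h_L)\|_1\le C\|\mathcal A(h)\|_1+C\|h'\|_1 .$$
Together with Step 2, these imply
$$\|h\|_1\le C\|h'_-\|_1+C\sqrt M\,d. \tag{15}$$
In particular, $\|h\|_1\le CM$ by (13).

We claim that, for all $k\le\bar K$,
$$(h')_k^\downarrow\le Cd/\sqrt k+C\chi_k\|h\|_1. \tag{16}$$
If $r\le c\min(k,M)$, this is Lemma 2 with the low-rank matrix $\Phi X\Phi^\dagger$. Otherwise $k\le Cd^2$, and (13) suffices.

The vector $h'_-$ is supported on $S$. Summing (16) and using (9) therefore gives $\|h'_-\|_1\le C\sqrt{\bar K}d+\epsilon\|h\|_1$. By (15), $\|h\|_1\le C\sqrt{\bar K}\,d$.

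*Step 4: the strong sources.* For $r<k\le M$, let $h''$ be $h'$ with its $k-1$ largest absolute entries deleted. Then $\mathcal A(h_L)$ differs from $\Delta_0-\mathcal A(h'')$ by a matrix of rank at most $2k-2$. Weyl's inequality and (8) give
$$c\,(h_L)^\downarrow_{3k-2}\le\frac1k\|\Delta_0-\mathcal A(h'')\|_{(k)}\le\frac{2d}{\sqrt k}+C(h')_k^\downarrow+C\Big(1+\frac{\log N}k\Big)\frac{\|h\|_1}M .$$
The $3r$ largest entries are covered by (13). Thus, for all $k\le|L|$,
$$(h_L)_k^\downarrow\le Cd/\sqrt k+C(\chi_k+1/M)\|h\|_1. \tag{17}$$
Summing (16) and (17) with the weights of $\|\cdot\|_*$ gives $\|h\|_*\le C\sqrt{\bar K}d+C\|h\|_1$, which proves (10). If $h$ has $k\le cM$ nonzero entries, summing only the first $k$ terms without weights gives $\|h\|_1\le C\sqrt k\,d+\|h\|_1/2$.

*Step 5: conclusion.* If $r\ge1$, then $d\ge c$, so $\|h\|_*/M\le Cd\le Cd^2$. Since $\|h\|_1\le CM$, inequality (14) becomes
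$$\|X\|_1\le Cd^2+C\|h_{S^c}\|_1\log N/M .$$
This also holds if $r=0$. Substituting
$$\langle\bar E,\Delta_0\rangle\le-\sum_jg_jh_j+\|\bar E\|\|X\|_1$$
into (12) proves (11). ∎

## IV. Stationary Points with the True Noise Variance

**Theorem 1.** *Assume (A1) and (A2), and let $\lambda=\sigma^2$. Fix $\beta\in(0,1)$ and put $\ell=\log\big(eN/(\beta\bar K)\big)$. The following hold with probability at least $1-\beta-1/N$.*

1. *Every stationary point $\gamma$ satisfies*
$$\sum_{j=1}^N\min\Big\{\frac{|\gamma_j-p_j|}{p_j+\nu},\,1\Big\}\le C\bar K\sqrt{\frac\ell T}. \tag{18}$$
2. *If also $\bar K\ell\le cM^2$ and $T\ge C\ell\min\{\bar K,\ (\bar K/M)^2\log^2N\}$, then the global minimizer is the only stationary point.*

**Proof:** Take $F=\Sigma_*^{-1/2}$ and $\bar\gamma=p$ in Proposition 1, so that $g_j=-v_j^\dagger Ev_j$. Given a typical $A$, chi-square tail bounds yield $\mathbb E[e^{cTg_j^2};\ \|E\|\le1]\le2$. Apply Markov's inequality to the sums of these variables over $L^c$ and over $L$. Outside an event of probability $\beta$, for all $k$,
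$$(g_{L^c})_k^\downarrow\le C\sqrt{\frac{\log(4N/\beta k)}T},\qquad (g_L)_k^\downarrow\le C\sqrt{\frac{\log(4M/\beta k)}T}.$$
Hence $|\sum_jg_jh_j|\le C\sqrt{\ell/T}\,\|h\|_*$ for every $h$. Also $\|E\|\log N/M\le C/\sqrt T$. For every stationary point, (10) and (11) now give
$$d\le C\sqrt{\bar K\ell/T},\qquad\|h\|_1\le C\bar K\sqrt{\ell/T}. \tag{19}$$
This proves part 1.

For part 2, we first show that every stationary point lies in the region where (7) holds. If $T\ge C\bar K\ell$, this follows from (19). Otherwise $\xi:=\|h\|_1\log N/M$ is small, and we use the typical bound
$$|v_j^\dagger v_l|^2\le C\log N/M\qquad(j\ne l). \tag{20}$$

To prove (20), let $\Sigma'=\Sigma_*-p_ja_ja_j^\dagger$. Then
$$v_j^\dagger v_l=\sqrt{\nu_j\nu_l}\ \frac{a_j^\dagger\Sigma'^{-1}a_l}{1+p_ja_j^\dagger\Sigma'^{-1}a_j}.$$
By Lemma 1 for the reduced model, the denominator is at least $c\nu_j/\nu$, and $\|\Sigma'^{-1}a_l\|^2\le C/(M\nu\nu_l)$. Since $a_j$ is independent of $\Sigma'^{-1}a_l$, (20) follows.

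Fix a sufficiently small constant $x_0$, and suppose that $J=\{j:|\delta_j|>x_0\}$ is nonempty. Then $|J|\le\|h\|_1/x_0\le\epsilon M$. Let $\bar\gamma$ equal $p$ on $J$ and $\gamma$ elsewhere. By (8), $\bar\Delta=\mathcal A(\delta_{J^c})$ has norm at most $C(x_0+\xi)$. So $\bar\gamma$ is a valid reference point in Proposition 1, and the corresponding clipped vector is $h_J$.

We have $\|Q(\bar\Delta)-\bar\Delta\|\le C(\|E\|+\|\bar\Delta\|^2)$. With (20), this gives
$$|\nu_j\partial_jf(\bar\gamma)|\le C(\xi+\|E\|+x_0^2)\qquad(j\in J).$$
By (11) and the last assertion of Proposition 1,
$$\|h_J\|_1^2/|J|\le(Cx_0^2+\epsilon)\|h_J\|_1 .$$
Thus $x_0\le Cx_0^2+\epsilon$, a contradiction. Hence $J$ is empty and $\|\Delta\|\le C(x_0+\xi)$, as required.

Now let $\gamma,\gamma'$ be stationary. Adding their first-order inequalities gives $\langle Q(\Delta)-Q(\Delta'),\Delta-\Delta'\rangle\le0$, so $\Delta=\Delta'$ by (7). By (5) and (19), $\|\Delta\|_F\le2d<\|E\|_F$, so $Q(\Delta)\ne0$.

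Both points are supported on $\{j:v_j^\dagger Q(\Delta)v_j=0\}$. The corresponding matrices $a_ja_j^\dagger$ lie in a hyperplane of the space of Hermitian matrices. Let $D$ be the real dimension of that space. Rank-one matrices span it, so almost surely any $D$ or fewer of the $a_ja_j^\dagger$ are linearly independent. Those in a hyperplane therefore number fewer than $D$ and are independent. It follows that $\gamma=\gamma'$. ∎

By (18), thresholding any stationary point at $p_{\min}/2$ misclassifies at most
$$C\bar K(1+\nu/p_{\min})\sqrt{\ell/T}$$
indices. Suppose that the nonzero powers and $\sigma^2$ are of order one and that $K\ge CM$. The number of errors divided by $K$ is then $O\big(\sqrt{K\log(e/\beta)/T}\big)$, which vanishes when $K/T\to0$. This is the scaling law conjectured in [4], in the sense of a vanishing fraction of errors and under the side condition $M\ge C\log^2N$.

Part 1 also holds for columns drawn uniformly from the sphere of radius $\sqrt M$, the normalization used in [4]. Normalizing Gaussian columns reparametrizes $f$ and multiplies each true power by a factor close to one. The resulting reference point is still admissible, so the same proof applies.

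## V. Exact Support Recovery

### A. An Estimate on the True Support

Put $S_0=S\setminus L$, $\ K_0=|S_0|$ and $\Psi_i=(a_ia_i^\dagger-\|a_i\|^2I/M)/M$.

**Lemma 3.** *Typically, $\sum_{i\in S_0}\langle R,\Psi_i\rangle^2\le C\|R\|_F^2$ for all Hermitian $R$, and the following holds for all admissible $F$, all $\delta$ supported on $S$, and all real $\tau$. With*
$$\Delta=\mathcal A(\delta)+\tau\Omega,\qquad X=\tau I+\frac1M\sum_{i\in S_0}\delta_ia_ia_i^\dagger,$$
*we have*
$$c\Big(\|\delta\|_2+\|X\|_F+\frac{|\tau|M}{\sqrt{\bar K}}\Big)\le\|\Delta\|_F\le C\big(\|\delta_L\|_2+\|X\|_F\big). \tag{21}$$

**Proof:** See Appendix C.

### B. Sufficient Condition

**Theorem 2.** *Assume (A1), (A2) and $\bar K\log N\le cM^2$. Let $\lambda=\sigma^2+\rho\bar K\nu$, where*
$$C\sqrt{\log N/T}\le\rho\le c\min\{1,\ p_{\min}/\nu\}.$$
*With probability at least $1-1/N$, the function $f$ has exactly one stationary point $\hat\gamma$, and*
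$$\operatorname{supp}(\hat\gamma)=S.$$
*Moreover, with $\eta=\rho\bar K/M+\sqrt{M/T}$,*
$$|\hat\gamma_i-p_i|\le C(\rho\nu+\eta p_i)\le p_i/2\qquad(i\in S).$$

A suitable $\rho$ exists as soon as $T\ge C[M+(\nu/p_{\min})^2\log N]$.

**Proof:** Put $\mu=\sqrt{\log N/T}$, $\ \tau=\rho\bar K/M$ and $\theta_i=p_i/\nu_i$. Since $K_0p_{\min}\le M\nu$ and $\bar K\le K_0+2M$, both $\tau$ and $\eta$ are small. So are $\mu/\rho$ and $\rho/\theta_i$ for $i\in S$. Also
$$\frac{\eta\log N}M=\rho\,\frac{\bar K\log N}{M^2}+\mu\sqrt{\frac{\log N}M}\le\epsilon\rho. \tag{22}$$

We use the coordinates of (6), and first minimize $f$ over the box
$$\mathcal K=\{\delta:\ \delta_{S^c}=0,\ \ |\delta_i|\le C_1(\rho+\eta\theta_i)\text{ for }i\in S\}.$$
The large constant $C_1$ is chosen before the constants in the hypotheses. The constants $c,C$ in the estimates below do not depend on it.

On $\mathcal K$ we have $|\gamma_i-p_i|\le p_i/2$. We also have $\|\Delta\|\le CC_1\eta$, by Lemma 1 and $\sum_i\theta_iv_iv_i^\dagger\preceq I$. By (7) and (21), the minimizer $\hat\delta$ is unique. Write $\hat\Delta$ for its matrix and $\hat Q=Q(\hat\Delta)$.

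For any $\delta\in\mathcal K$ with matrix $\Delta$, optimality and (7) give
$$\tfrac12\|\mathcal A(z)\|_F^2\le-\langle Q(\Delta),\mathcal A(z)\rangle,\qquad z=\hat\delta-\delta. \tag{23}$$

*Step 1: a Frobenius bound.* If $K_0<M$, take $\delta=0$. Otherwise take $\delta_i=-\tau M/K_0$ on $S_0$ and zero elsewhere, which lies in $\mathcal K$. In the second case,
$$\Delta=\tau M\nu F\big(I-K_0^{-1}A_{S_0}A_{S_0}^\dagger\big)F^\dagger ,$$
and the middle factor typically has norm at most $C\sqrt{M/K_0}$. In both cases, $\|\Delta\|_F\le C\rho\sqrt{\bar K}$.

Since $Q(0)=-E$, (5) and (7) bound the right side of (23) by
$$2\|\Delta\|_F\|\mathcal A(z)\|_F+C\mu\sqrt K\|z\|_2 .$$
Using (21), we obtain
$$\|\hat\Delta\|_F+\|\hat\delta\|_2+\|\hat Q+E\|_F\le C\rho\sqrt{\bar K}. \tag{24}$$

*Step 2: a trace bound.* We show that
$$|\langle\hat Q,\Omega\rangle|\le CM\rho. \tag{25}$$
Put $R=M\nu F^\dagger(\hat Q+E)F$, so that $\|R\|_F\le C\rho\sqrt{\bar K}$. By (5), it suffices to prove $|\operatorname{tr}R|\le CM\rho$. If $K_0<M$, this is the Cauchy–Schwarz inequality.

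Otherwise, (24) shows that at most $C\bar K/C_1^2\le K_0/2$ coordinates of $\hat\delta$ lie on the boundary of the box. The remaining $i\in S_0$ satisfy $v_i^\dagger\hat Qv_i=0$, that is,
$$\langle R,\Psi_i\rangle+\frac{\|a_i\|^2}{M^2}\operatorname{tr}R=v_i^\dagger Ev_i .$$
By Lemma 3, one of them has $|\langle R,\Psi_i\rangle|\le C\|R\|_F/\sqrt{K_0}\le C\rho$. The right side has modulus at most $C\mu$, which proves (25).

*Step 3: an independent column.* Take $F=\Sigma_*^{-1/2}$. Let $v=\sqrt\nu Fa$, where $a$ is standard Gaussian and independent of $(A_S,E)$. We have
$$\|\hat Q\|_F\le CM/\sqrt T+C\rho\sqrt{\bar K},\qquad\|\hat Q\|\le CC_1\eta .$$
Thus (4), (22) and (24) show that typically
$$\big|v^\dagger\hat Qv-\langle\hat Q,\Omega\rangle/M\big|\le\epsilon\rho,\qquad\|\hat\Delta v\|\le C\eta. \tag{26}$$

*Step 4: the box constraints are inactive.* Fix $i\in S$, and put
$$F'=(\Sigma_*-p_ia_ia_i^\dagger)^{-1/2},\qquad v=\sqrt\nu F'a_i,\qquad u=v/\|v\| .$$
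Lemma 1 for the reduced model gives $c\le\|v\|\le C$. Hence
$$G=\big(I+(p_i/\nu)vv^\dagger\big)^{-1/2}=I-\vartheta uu^\dagger,\qquad0\le\vartheta\le\min(1,C\theta_i).$$
For every Hermitian $R$, it follows that
$$\|GRG-R\|_F\le C\theta_i\|Ru\|. \tag{27}$$

The minimizer $\hat\delta$ does not depend on the whitening matrix. In this step we use $F=GF'$, which satisfies $F\Sigma_*F^\dagger=I$. The resulting $E$ is independent of $A$.

Define $\mathcal A'$ and $\Omega'$ from $F'$, omitting column $i$. Let $\delta'$ minimize (6) over $\mathcal K\cap\{\delta_i=0\}$, with the same $E$ and with $\mathcal A'(\delta)+\tau\Omega'$ in place of $\Delta$. Write $\Delta'$ for its matrix and $Q'=Q(\Delta')$.

This reduced problem is independent of $a_i$, and Steps 1–3 apply to it. Since $v_i$ is parallel to $u$, (25), (26) and the formula for $Q$ give
$$|v_i^\dagger Q'v_i|\le C\rho,\qquad\|\Delta'u\|\le C\eta,\qquad\|Q'u\|\le C(\|\Delta'u\|+\|E\|)\le C\eta. \tag{28}$$

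In the original problem, the point $\delta'$ has matrix $G\Delta'G$. For $z=\hat\delta-\delta'$,
$$\mathcal A(z)=z_iv_iv_i^\dagger+G\mathcal A'(z)G .$$
Optimality of $\delta'$ gives $\langle Q',\mathcal A'(z)\rangle\ge0$. Combining (23) with (7), (27) and (28),
$$\begin{aligned}\tfrac12\|\mathcal A(z)\|_F^2&\le-\langle Q',\mathcal A(z)\rangle+C\eta\theta_i\|\mathcal A(z)\|_F\\&\le C\rho|z_i|+C\eta\theta_i\big(\|\mathcal A'(z)\|_F+\|\mathcal A(z)\|_F\big).\end{aligned}$$
By (21) for the two models, $|z_i|+\|\mathcal A'(z)\|_F\le C\|\mathcal A(z)\|_F$. Therefore $|\hat\delta_i|=|z_i|\le C(\rho+\eta\theta_i)$.

Choose $C_1$ larger than this $C$. Then no box constraint is active. The corresponding point $\hat\gamma$ has support $S$ and satisfies $\partial_if(\hat\gamma)=0$ for all $i\in S$.

*Step 5: the gradient off the support is positive.* Step 4 gives $\langle\hat Q,\mathcal A(\hat\delta)\rangle=0$. By (7), (21), (5) and (24),
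$$\tau\langle\hat Q,\Omega\rangle=\langle\hat Q,\hat\Delta\rangle\ge\tfrac12\|\hat\Delta\|_F^2-\langle E,\hat\Delta\rangle\ge c\rho^2\bar K-C\mu\rho\bar K .$$
Since $\tau M=\rho\bar K$, we get $\langle\hat Q,\Omega\rangle/M\ge c\rho$. Applying (26) to each column outside $S$ gives
$$\nu_j\partial_jf(\hat\gamma)\ge c\rho\qquad(j\notin S). \tag{29}$$
Thus $\hat\gamma$ is stationary for the full problem.

*Step 6: global uniqueness.* Let $\gamma\ge0$ be any point with $\zeta(\gamma)\le1/N$. Apply Proposition 1 with $\bar\gamma=\hat\gamma$, for which $\|\bar E\|\le CC_1\eta$. Here $g_S=0$ and $h_{S^c}\ge0$, so (29) gives $\sum_jg_jh_j\ge c\rho\|h_{S^c}\|_1$. By (22), this absorbs the first term on the right of (11). Hence $d^2\le12N\zeta(\gamma)$, and (10) gives
$$\sum_j\min\big\{|\gamma_j-\hat\gamma_j|/\nu_j,\ 1\big\}\le CN\sqrt{\zeta(\gamma)}. \tag{30}$$
In particular, every stationary point equals $\hat\gamma$. ∎

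### C. Consequences for Algorithms

Under Theorem 2, or part 2 of Theorem 1, any descent method whose cluster points are stationary converges to the global minimizer from every starting point. Inequality (30) also bounds the running time.

**Corollary 1.** *On the event of Theorem 2, start from $\gamma=0$. At each step, minimize $f$ exactly in the coordinate that gives the largest decrease, and stop when $\zeta(\gamma)\le c\rho^2/N^2$. The procedure stops within $CN^4\rho^{-4}\operatorname{tr}(\hat\Sigma)/\lambda$ steps, and then $\{j:\gamma_j>p_{\min}/4\}=S$.*

**Proof:** Adding $x/s_j$ to $\gamma_j$ changes $f$ by
$$\log(1+x)-\frac{q_j}{s_j}\,\frac{x}{1+x}.$$
Suppose that $\zeta(\gamma)>z$, where $0<z\le1$. Since $\gamma_js_j\le1$, some $j$ satisfies either $q_j/s_j\ge1+z$, or both $q_j/s_j\le1-z$ and $\gamma_js_j\ge z$. The feasible choice $x=z/2$ or $x=-z/2$, respectively, lowers $f$ by at least $cz^2$. The total decrease is at most $\operatorname{tr}(\hat\Sigma)/\lambda$, which gives the step count. At termination, (30) gives $|\gamma_j-\hat\gamma_j|\le\rho\nu_j$ for all $j$, and this identifies $S$. ∎

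## VI. Necessary Conditions

### A. A Bound for Every Decision Rule

The following standard application of Fano's inequality, in the manner of [1] and [14], serves as a benchmark.

**Proposition 2.** *Assume (A1), the conditions of (A2) that do not involve $T$, and $N\ge2K$. Place the weakest source uniformly at random among the $N-K+1$ positions not used by the others. For typical $A$, every rule with error probability at most $1/2$ needs $T\ge c(\nu/p_{\min})^2\log N$.*

**Proof:** Let $\Sigma'$ be the covariance without that source, and put $x_j=p_{\min}a_j^\dagger\Sigma'^{-1}a_j$. Lemma 1 gives $x_j\le Cp_{\min}/\nu$. The Kullback–Leibler divergence of hypothesis $j$ from the model with covariance $\Sigma'$ is $\kappa T[x_j-\log(1+x_j)]\le Tx_j^2$. The largest of these divergences bounds the mutual information, and Fano's inequality completes the proof. ∎

So the sample size in Theorem 2 is optimal up to a constant whenever $(\nu/p_{\min})^2\log N\ge M$. For unit powers, this includes the range $M^{3/2}/\sqrt{\log N}\le K\le cM^2/\log N$.

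### B. Spurious Local Minima

**Theorem 3.** *There are absolute constants $b,c,C$ with the following property. Suppose that the sources have unit power, $M\ge C$, $\ N\ge\max(M^2,2K)$ and $T\le\min(K/2,cM)$. Let $\sigma^2=N^{-b}$ and $\sigma^2\le\lambda\le2\sigma^2$. With probability at least $1/2$, the function $f$ has a local minimum whose support is disjoint from $S$.*

**Proof:** See Appendix D.

For example, take $K=\lfloor M/2\rfloor$, $\ L=S$, $\ N=M^2$ and $T=\lfloor cM\rfloor$, with $M$ large. Every hypothesis of Theorems 1 and 2 holds except $T\ge CM$. Yet both (18) and the conclusion of Theorem 2 fail.

## VII. Conclusions

For Gaussian matrices under the conditions of Theorem 2, local descent on (2) can replace the exhaustive test of [1]. The likelihood has a single stationary point, and that point has the correct support. This holds for nearly $M^2$ sources and in the presence of arbitrarily strong interferers.

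Several questions remain open. With $\lambda=\sigma^2$, our uniqueness condition can exceed the information theoretic sample size by a factor $\log^2N$, and we do not prove exact recovery by thresholding at that size. Theorem 3 uses a high signal-to-noise ratio, so $T\ge CM$ may be avoidable at moderate noise or with a larger $\lambda$. Assumption (A1) excludes the critical load $K/M\to1$ at low noise. Finally, our arguments do not cover the array manifolds of direction-of-arrival estimation.

## Appendix A: Proof of Lemma 1

Let $\Sigma_0=\sigma^2I+\sum_{j\notin L}p_ja_ja_j^\dagger$. We first show that typically
$$cM\nu I\preceq\Sigma_0\preceq CM\nu I. \tag{31}$$
The upper bound follows from Bernstein's inequality and a net, since $p_j\le\nu$ outside $L$.

For the lower bound, put $P=\sum_{j\notin L}p_j$. If $P\le\sqrt\alpha M\nu$, the term $\sigma^2I$ suffices. Otherwise fix a unit vector $u$, and let $W=\sum_{j\notin L}p_j|a_j^\dagger u|^2/(\alpha\nu)$. For $x\ge1$, concavity of the logarithm gives
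$$\mathbb Ee^{-\kappa xW}=\prod_{j\notin L}\Big(1+\frac{xp_j}{\alpha\nu}\Big)^{-\kappa}\le(1+x)^{-\kappa P/(\alpha\nu)}\le x^{-\kappa M/\sqrt\alpha}.$$
Thus $\mathbb P(W\le M/x)\le(ex^{-1/\sqrt\alpha})^{\kappa M}$. The unit sphere has a net of mesh $c/\sqrt x$ with at most $(Cx)^{\kappa M}$ points. For a large constant $x$, a union bound and the upper bound in (31) give the lower bound.

Typically $\|a_j\|^2\in[M/2,2M]$, $\ \|A_S\|^2\le C\bar K$, and the eigenvalues of $A_L^\dagger A_L$ lie in $[cM,CM]$. Given $A_L$, the vectors $\sqrt Mb_j$ with $j\notin L$ are standard Gaussian, so typically $\|b_j\|\in[c,C]$.

For admissible $F$, the matrix $F^\dagger F$ lies between $\frac12\Sigma_*^{-1}$ and $2\Sigma_*^{-1}$. Moreover,
$$A_L^\dagger\Sigma_*^{-1}A_L=\big[\operatorname{diag}(p_j)_{j\in L}+(A_L^\dagger\Sigma_0^{-1}A_L)^{-1}\big]^{-1}$$
lies between constant multiples of $\operatorname{diag}(\nu_j^{-1})_{j\in L}$. Take $\Phi=U^\dagger F^{-1}/\sqrt{M\nu}$. It satisfies the stated identities, and $\|\Phi\|^2\le2\|U^\dagger\Sigma_0U\|/(M\nu)\le C$. Parts 1 and 2 follow.

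For part 3, the triangle inequality reduces us to $h\ge0$ supported on one of $L$, $S\setminus L$ and $S^c$. The first case follows from $\|V_L\|\le C$. Put $n=K$ in the second case and $n=N$ in the third.

For a subset $J$ of size $k$, consider the maximum of $\|\Pi A_J\|_F$ over orthogonal projections $\Pi$ of rank $r$. It is a 1-Lipschitz function of $A_J$, with mean at most $C\sqrt{r(M+k)}$. By concentration and a union bound, typically
$$\|\Pi A_J\|_F^2\le C\big(rM+rk+k\log(en/k)\big)$$
for all $r,\Pi,J$. By part 1,
$$\|\mathcal A(h)\|_{(r)}\le\frac CM\max_\Pi\int_0^{\|h\|_\infty}\|\Pi A_{\{j:h_j>x\}}\|_F^2\,dx .$$
Now use $k\log(eK/k)\le\sum_{i\le k}\omega_i$ in the second case, and $k\log(eN/k)\le2k\log N$ in the third. This proves (8). ∎

## Appendix B: Proof of Lemma 2

We use the following bound. If $G$ is an $n_1\times n_2$ standard Gaussian matrix with $n_1\ge\max(2n_2,8)$, then
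$$\mathbb P\big(\mathrm{sv}_{\lceil n_2/2\rceil}(G)\le c\sqrt{n_1}\big)\le e^{-cn_1n_2}. \tag{32}$$
To prove it, set $\psi(G)^2=\sum_i(x-\mathrm{sv}_i(G))_+^2$. By Mirsky's inequality, $\psi$ is 1-Lipschitz. The inverse Wishart mean gives
$$\mathbb E\psi^2\le x^4\,\mathbb E\operatorname{tr}(G^\dagger G)^{-1}\le4x^4n_2/n_1 .$$
If $\mathrm{sv}_{\lceil n_2/2\rceil}(G)\le x/2$, then $\psi^2\ge n_2x^2/8$. Gaussian concentration with $x=\sqrt{n_1}/20$ proves (32).

Condition on $A_L$, and put $m_1=\lfloor m/2\rfloor$. Let $G$ and $G'$ be disjoint blocks of $m_1$ rows of $U^\dagger A_{L^c}$. They are independent standard Gaussian matrices. For $k\ge1$, put $n=\lceil\min(k,m_1)/6\rceil$.

For $|J|=k$, apply (32) to $\lceil k/3\rceil$ columns of $G'_J$ if $k\le m_1$, and to the transpose of $\lceil m_1/3\rceil$ of its rows otherwise. The failure probability is at most $e^{-ckM}$, and there are at most $N^k$ sets. So typically
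$$\mathrm{sv}_n(G'_J)\ge c\sqrt{\max(k,M)}\qquad\text{for all }k\text{ and all }|J|=k. \tag{33}$$
This proves part 1.

Fix $G'$ satisfying (33), and fix a vector $z$ with $z_k^\downarrow>0$. The $n$th singular value of $\operatorname{diag}(z)G'^\dagger$ is at least $cz_k^\downarrow\sqrt{\max(k,M)}$. Apply (32) to the product of $G$ with its first $n$ left singular vectors. Since $G\operatorname{diag}(z)G'^\dagger/M$ is a submatrix of $\mathcal B(z)$,
$$\mathrm{sv}_{\lceil n/2\rceil}(\mathcal B(z))\ge cz_k^\downarrow\sqrt{\max(k,M)/M}$$
except with probability $e^{-cnM}$. On this event,
$$\|\mathcal B(z)-X\|_F\ge c\sqrt k\,z_k^\downarrow\qquad\text{whenever }\operatorname{rank}X\le n/4. \tag{34}$$

Choose $s=\lfloor ckM/\log N\rfloor$ if $k<M$, and $s=\lfloor cM^2/\log(eN/\bar K)\rfloor$ if $M\le k\le\bar K$. By (A2), $s\ge k$ in the first case and $s\ge\bar K$ in the second. In both cases, $(ks)^{-1/2}\le C\chi_k$.

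There are at most $[e(1+N/s)]^{3s}$ integer vectors with $\|z\|_1\le3s$. With a small enough constant in $s$, a union bound shows that typically (34) holds for all these vectors and all $k\le\bar K$.

Now scale a nonzero $h$ so that $\|h\|_1=s$. Round its entries independently to adjacent integers, preserving their means. The resulting $z$ satisfies
$$\mathbb E\|z\|_1=s,\qquad\mathbb E\|\mathcal B(z-h)\|_F^2=\sum_j\operatorname{Var}(z_j)\|b_j\|^4\le Cs .$$
Some outcome therefore has $\|z\|_1\le3s$ and $\|\mathcal B(z-h)\|_F\le C\sqrt s$. It also has $z_k^\downarrow\ge h_k^\downarrow-1$. By (34) and $s\ge k$,
$$h_k^\downarrow\le C\|\mathcal B(h)-X\|_F/\sqrt k+C\sqrt{s/k}.$$
Since $\sqrt{s/k}=\|h\|_1/\sqrt{ks}$, part 2 follows. ∎

## Appendix C: Proof of Lemma 3

We use the following case of [20, Theorem 3.3]. Let $X_1,\dots,X_n\in\mathbb R^D$, with $n\le D$, be independent centered vectors whose marginals in unit directions have subexponential norm at most $\psi$. Then the Gram matrix of the $X_i/\sqrt D$ is within
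$$C(\psi+2)^2\sqrt{n/D}\,\log\big(e\sqrt{D/n}\big)+\tfrac14$$
of the identity in operator norm, except with probability
$$Ce^{-c\sqrt n}+2\,\mathbb P\Big(\max_i\big|\|X_i\|^2/D-1\big|\ge\tfrac14\Big).$$

Following [19], we apply this to centered rank-one matrices. Take $X_i=\sqrt D\,\Psi_i$ in the space of traceless Hermitian matrices, whose dimension $D$ is of order $M^2$. The marginals are centered Gaussian quadratic forms, so $\psi\le C$. Also $\|\Psi_i\|_F^2=(1-1/M)\|a_i\|^4/M^2$. Add independent columns so that $n=\lfloor cM^2\rfloor\ge K$.

Typically, the Gram matrix of $(\Psi_i)_{i\in S_0}$ then has its eigenvalues in $[c,C]$, which proves the first assertion. The same holds for the traceless parts of the $b_ib_i^\dagger$.

Next,
$$\Delta=\mathcal A(\delta_L)+M\nu FXF^\dagger,\qquad\Phi\Delta\Phi^\dagger=U^\dagger XU .$$
The first identity gives the upper bound in (21). The second gives $\|U^\dagger XU\|_F\le C\|\Delta\|_F$, and taking traceless parts gives $\|\delta_{S_0}\|_2\le C\|\Delta\|_F$.

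Write $X=X^\circ+xI$ with $X^\circ=\sum_{i\in S_0}\delta_i\Psi_i$. Then
$$\|X^\circ\|_F\le C\|\delta_{S_0}\|_2,\qquad|x|\sqrt m\le\|U^\dagger XU\|_F+\|X^\circ\|_F .$$
Hence $\|X\|_F\le C\|\Delta\|_F$. The first identity now yields $\|\delta_L\|_2\le C\|\mathcal A(\delta_L)\|_F\le C\|\Delta\|_F$. Finally, taking the trace of $X$ gives $|\tau|M\le\sqrt M\|X\|_F+2\sqrt K\|\delta\|_2$. ∎

## Appendix D: Proof of Theorem 3

We find $M-1$ inactive columns whose span almost contains the data. In this proof, $C$ does not depend on $b$.

Let $X$ be the $K\times T$ matrix of active signals, and put $\Lambda=X^\dagger X+\sigma^2I$. The data matrix can be written $Y=Z\Lambda^{1/2}$, where $Z$ is standard Gaussian and independent of $(X,A_{S^c})$.

Choose $M-1$ disjoint groups of $n=\lfloor N/(2M)\rfloor\ge N^{1/3}$ indices in $S^c$. Let $J$ range over the sets with one index from each group, and let $u_J$ be a unit normal to the range of $A_J$. The event
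$$\mathcal E_J=\{\|Z^\dagger u_J\|^2\le\sigma^2/N^2\}$$
has a probability $\pi\ge N^{-CbT}$ that does not depend on $J$.

*Second moment.* Suppose that $J$ and $J'$ share at most $M/2$ indices. Given the shared columns, the two normals are independent and uniform, up to phase, in a space of dimension $k\ge M/2$. So $\xi=1-|u_J^\dagger u_{J'}|^2$ has the law $\mathrm{Beta}(\kappa(k-1),\kappa)$.

Given the normals and $Z^\dagger u_J$, the vector $Z^\dagger u_{J'}$ is Gaussian with covariance $\xi I$. Anderson's inequality and scaling give
$$\mathbb P(\mathcal E_J\cap\mathcal E_{J'})\le\pi^2\,\mathbb E\xi^{-\kappa T}\le\pi^2\frac{k-1}{k-1-T}.$$
The last step compares $\xi$ with the stochastically smaller law $\mathrm{Beta}(\kappa(k-1),1)$.

The other pairs form a fraction at most $2^Mn^{-M/2}$ of all pairs. This is at most $\pi/100$ when $T\le cM$ with $c$ small in terms of $b$. Thus the number of events $\mathcal E_J$ that occur has second moment at most $1.1$ times its squared mean.

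*Regularity.* Put $u=u_J$, $\ G=A_J^\dagger A_J$ and $\hat X=G^{-1}A_J^\dagger Y$, with rows $\hat x_j$. Given $\mathcal E_J$, with probability at least $0.99$,
$$\|\Lambda\|\le N^2/4,\qquad\|A\|,\ \|Y\|,\ \|G^{-1}\|\le N^C,\qquad\min_{j\in J}\|\hat x_j\|,\ \min_{j\notin J}|u^\dagger a_j|\ge N^{-C}. \tag{35}$$
Indeed, $\mathcal E_J$ is independent of $(X,\ A_{S^c},\ (I-uu^\dagger)Z)$. Gaussian tail and small-ball bounds therefore give every estimate that does not involve $A_S$.

For $A_S$, condition on $X$, $A_{S^c}$ and $u^\dagger Y$. The matrix $(I-uu^\dagger)A_S$ keeps its law. The row $u^\dagger A_S$ is Gaussian, with mean of norm at most $\|Z^\dagger u\|\le1$. Its covariance lies between $I-X(X^\dagger X)^{-1}X^\dagger$ and $I$. The diagonal entries of the former matrix have the law $\mathrm{Beta}(\kappa(K-T),\kappa T)$, and all exceed $N^{-C}$ except with probability $1/N$. This gives the remaining estimates.

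By the Cauchy–Schwarz inequality, some $J$ satisfies both $\mathcal E_J$ and (35) with probability at least $0.99^2/1.1>1/2$. For this $J$, we have $\|Y^\dagger u\|^2\le\lambda/4$.

*The local minimum.* Let $\gamma$ minimize $f$ among nonnegative vectors supported on $J$. With $\Gamma=\operatorname{diag}(\gamma_j)_{j\in J}$, put
$$R=A_J^\dagger\Sigma(\gamma)^{-1}A_J=(\Gamma+\lambda G^{-1})^{-1}.$$
The conditions $q_j\le s_j$ on $J$ say that row $j$ of $R\hat X$ has squared norm at most $TR_{jj}$. We have $\gamma_jR_{jj}\le1$, $\ R\preceq G/\lambda$ and $\hat X=(\Gamma+\lambda G^{-1})R\hat X$. Therefore
$$\|\hat x_j\|\le\sqrt{T\gamma_j}+\|G^{-1}\|\sqrt{\lambda T\operatorname{tr}G}.$$

For large $b$, (35) forces $\gamma_j\ge N^{-C}$ on $J$. Hence $\|\Sigma(\gamma)^{-1}-uu^\dagger/\lambda\|\le N^C$. For $j\notin J$, it follows that
$$s_j\ge\frac{|u^\dagger a_j|^2}{\lambda},\qquad q_j\le\frac{|u^\dagger a_j|^2}{2\lambda}+N^C .$$
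For large $b$, these bounds and (35) give $\partial_jf(\gamma)>0$. The point $\gamma$ minimizes $f$ on its face, and all derivatives leading out of that face are strictly positive. It is therefore a local minimum, and its support $J$ is disjoint from $S$. ∎
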